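\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eu}{\mathrm{eu}}

\begin{document}
\title{Equivariant Families of Gapped Spin Chains:\\ Optimal Fixed-Point Formulas for the Higher Berry Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of the higher Berry invariant of an equivariant family of gapped spin chains is fixed by the symmetry-protected topological (SPT) invariants at high-symmetry points. For every faithful smooth action of a finite group on a closed oriented three-dimensional parameter manifold, we derive a fixed-point formula modulo an explicit integer, and we show with solvable models that no larger modulus is possible. The two known parity formulas on the three-sphere are special cases. A second formula, for parameter spaces with vanishing first and second homology, expresses the difference of arbitrary SPT classes as a higher Berry flux. It extends the monopole picture of the Haldane transition to all SPT classes of finite groups. Both formulas rest on a discrete connection built from the Schmidt decomposition, which requires neither translation invariance nor a matrix product form and is compatible with spatial inversion.
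\end{abstract}
\tableofcontents

\section{Introduction}

A symmetry operation can constrain a quantum system even when it changes the Hamiltonian. Suppose that a finite group $G$ acts on a parameter space $\M$, and that
\begin{align}
\hat g\,\hat H(\tau)\,\hat g^{-1}=\hat H(g\tau),\qquad g\in G,\quad \tau\in\M .
\end{align}
Such a family is called $G$-equivariant. An example is the spin-$1/2$ chain with bond alternation $\eta$ and staggered field $\bm h$, on which time reversal acts by $(\eta,\bm h)\mapsto(\eta,-\bm h)$. Time reversal is a symmetry only on the line $\bm h=\bm 0$, where the two signs of $\eta$ give different symmetry-protected topological (SPT) phases~\cite{PTBO,CGW,SPC,Ogata}.

A family of gapped chains also has an invariant that needs no symmetry. The flux of the higher Berry curvature~\cite{KS} through a three-cycle gives an integer $\nu$, named the Dixmier--Douady--Kapustin--Spodyneiko (DDKS) number in Ref.~\cite{Shiozaki}. In that work, Shiozaki related the two kinds of invariants for translation-invariant matrix product states (MPS). For two actions on $S^3$, one of time reversal and one of $\Z_2\times\Z_2$, the parity of $\nu$ was shown to equal the difference of the SPT invariants at the two fixed points. Chains without translation invariance and actions containing spatial inversion were left open.

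Several other works are close to this problem. Equivariant higher Berry classes of smooth families were constructed in Ref.~\cite{KSop} with real coefficients, which do not detect the SPT classes of a finite group. Integrality for smooth families was proved in Ref.~\cite{AKS}; see also Ref.~\cite{Kubota}. In field theory, families over spheres have been related to anomalies and SPT phases through Euler classes and Gysin-type sequences~\cite{HKT,Debray}, and we use the same topological tools. More recently, Ref.~\cite{McRoberts} related the higher Berry flux of spin chains in a staggered field to their edge spin, and Ref.~\cite{Goller} constructed pump invariants of symmetric MPS over general parameter spaces.

In this paper, we solve the fixed-point problem for all faithful smooth actions of finite groups on closed connected oriented three-manifolds. Let $\ell$ be the least common multiple of the orders of the subgroups of $G$ that fix a nonzero tangent vector of $\M$, and put $N=|G|/\ell$. Either the symmetry reverses the sign of the flux, so that $\nu=0$, or
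\begin{align}
\frac{2\pi}{N}\,\nu(\M)=\sum_{[\tau]:\ |G_\tau|\,\nmid\,\ell}\mu(\tau)\pmod{2\pi}.
\label{eq:main}
\end{align}
The sum runs over the finitely many orbits whose stabilizer $G_\tau$ has order not dividing $\ell$. Each $\mu(\tau)\in\{0,\pi\}$ is a torus, Klein bottle or real projective plane invariant, selected by $G_\tau$. The modulus is optimal for every such action: the SPT classes at all points of $\M$ together determine $\nu$ modulo $N$ and no further. The two formulas of Ref.~\cite{Shiozaki} have $N=2$, and we give an action on $S^3$ with $N=240$.

Only SPT classes of order at most two occur in that setting. We reach all classes by a second formula, which holds for any action on a connected space with $H_1=H_2=0$ and writes the difference of the SPT cocycles at two fixed points as a higher Berry flux. For $\Z_n\times\Z_n$ it gives $\nu$ modulo $n$.

We prove both formulas for general continuous families of gapped chains, and $G$ may contain spatial inversion. We keep the discrete scheme of Refs.~\cite{SHO,Shiozaki}, but replace the mixed transfer matrix of an MPS by a self-adjoint map made from Schmidt data. The use of Schmidt data for higher Berry curvature goes back to Ref.~\cite{SWV}, and the gerbe structure of MPS to Refs.~\cite{OR,Qi}. For MPS, our invariant equals that of Ref.~\cite{Shiozaki}.

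Sec.~\ref{sec:warm} introduces the topological method and tests it on the Chern number. Sec.~\ref{sec:form} constructs the discrete connection. Sec.~\ref{sec:inv} derives the two formulas and their optimality. Sec.~\ref{sec:defect} discusses defects, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app} proves the continuity of the Schmidt data.

\section{Warm up: Fixed-point formulas from local bubbles}
\label{sec:warm}

Our method is to find generators of the group of topological classes and to test a formula on each of them.

Let $G$ act smoothly and faithfully on a closed connected oriented manifold $\M$ of dimension $k\le3$. In this section, $s_g=\pm1$ records whether $g$ preserves or reverses the orientation. We write $\Z_s$ for the integers on which $g$ acts by $s_g$, and $H_G^*$ for Borel equivariant cohomology. With an invariant metric, each stabilizer $G_\tau$ is a subgroup of $O(k)$ through its action on the tangent space, and $s=\det$ on it.

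\subsection{Bubble classes}

For a finite group $H\subset O(k)$, the Thom isomorphism gives $H^k_H(\R^k,\R^k\setminus0;\Z_s)\cong\Z$. The generator integrates to one, and its restriction to the origin is the Euler class $\eu\in H^k(H;\Z_s)$. By the Gysin sequence, a class in $H^k(H;\Z_s)$ is a multiple of $\eu$ exactly when its pullback to $H_H^k(S^{k-1};\Z_s)$ vanishes.

Placing this generator at every point of an orbit $G\tau$ defines a class $t_\tau\in H^k_G(\M;\Z_s)$, which we call a \emph{bubble}. It satisfies
\begin{align}
(t_\tau,\M)=\frac{|G|}{|G_\tau|},\qquad t_\tau|_\tau=\eu,\qquad t_\tau|_{\tau'}=0\quad(\tau'\notin G\tau).
\label{eq:bubble}
\end{align}

\subsection{Decomposition into bubbles}
\label{sec:decomp}

Take an invariant smooth triangulation in which each simplex $\Delta$ is fixed pointwise by its stabilizer $G_\Delta$~\cite{Illman}. Its skeleta $\M^q$ obey
\begin{align}
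H^j_G(\M^q,\M^{q-1};\Z_s)=\bigoplus_{\text{orbits of $q$-simplices }\Delta}H^{j-q}(G_\Delta;\Z_s).
\label{eq:cells}
\end{align}
We need two consequences.

(a) \emph{For $j\le2$ and finite $H\subset O(j)$, the Euler class generates $H^j(H;\Z_s)$.} This is clear for $j=0$. For $j=1,2$, apply \eqref{eq:cells} to $S^{j-1}$. The only groups contributing to $H_H^j(S^{j-1};\Z_s)$ are $H^1(\{e\};\Z)$, $H^2(\{e\};\Z)$ and, for a reflection, $H^2(\Z_2;\Z_s)$. They all vanish, so the Gysin sequence gives the claim.

(b) \emph{If $c\in H_G^k(\M;\Z_s)$ restricts to a multiple of $\eu$ at every vertex, then $c$ is an integer combination of bubbles.} After subtracting bubbles at the vertices, $c$ lifts to $H^k_G(\M,\M^0;\Z_s)$. Suppose that it lifts to $H^k_G(\M,\M^{q-1};\Z_s)$ with $q\ge1$, and consider the image of the lift in \eqref{eq:cells} with $j=k$. A bubble at an interior point of a $q$-simplex $\Delta$ also lifts. Since Thom classes multiply under direct sums, its image is the Euler class of the normal space of $\Delta$ in the summand of $\Delta$, and zero in the others. By (a), these images generate \eqref{eq:cells}. After subtracting further bubbles, $c$ therefore lifts to $H^k_G(\M,\M^q;\Z_s)$. This group is zero for $q=k$.

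\subsection{Fixed-point formula for the Chern number}

For $k=2$, the hypothesis of (b) always holds by (a). Consider an equivariant line bundle of ground states with Chern number $\nu$, for a unitary action that preserves the orientation. If $\chi_\tau$ is the eigenvalue of the rotation through $2\pi/|G_\tau|$ on the fiber at $\tau$, then
\begin{align}
e^{2\pi i\nu/|G|}=\prod_{[\tau]}\chi_\tau .
\end{align}
Indeed, both sides are multiplicative in the class, and both equal $e^{2\pi i/|G_\tau|}$ on $t_\tau$. This is the familiar rotation eigenvalue formula~\cite{FGB}. For $k=3$, one more type of generator will be needed.

\section{Equivariant family of gapped chains: discrete formulation}
\label{sec:form}

\subsection{Regular families}

Each site $x\in\Z$ carries a finite-dimensional Hilbert space. Let $\fA_L$ and $\fA_R$ be the quasi-local algebras of $x\le0$ and $x\ge1$. A pure state is \emph{split} if it is given by a vector in a product $\cH_L\otimes\cH_R$ of irreducible representations of these algebras. It then has a Schmidt decomposition, possibly of infinite rank,
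\begin{align}
\Omega=\sum_\alpha\lambda_\alpha\,L_\alpha\otimes R_\alpha,\qquad \lambda_\alpha>0 .
\end{align}
We call a family of pure split states $\psi_\tau$ over a compact metric space $\M$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(R1)] $\psi_\tau(a)$ is continuous in $\tau$ for every local operator $a$.
\item[(R2)] $-\sum_\alpha\lambda_\alpha^2\log\lambda_\alpha^2\le S_0$, with $S_0$ independent of $\tau$.
\item[(R3)] $|\psi_\tau(ba)-\psi_\tau(b)\psi_\tau(a)|\le\epsilon_r\|a\|\|b\|$ for $b\in\fA_L$ and $a$ supported on $x>r$, where $\epsilon_r$ is independent of $\tau$ and tends to zero as $r\to\infty$.
\end{itemize}
These are our only analytic assumptions.

They hold for gapped ground states. Let $\hat H(\tau)=\sum_x\hat h_x(\tau)$, with each term continuous in $\tau$ and with uniform bounds on the site dimensions, ranges and norms. Assume that the infinite chain has a unique ground state, whose gap is bounded below uniformly in $\tau$. The ground state condition $\psi(a^\dagger[\hat H,a])\ge0$ passes to limits, so uniqueness gives (R1).

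The area law~\cite{Hastings}, proved for infinite chains in Refs.~\cite{Matsui,Ukai}, bounds the entropy of every interval by a constant and implies the split property. The constant in these proofs involves only the bounds just listed and the gap. The mutual information of $[1-r,0]$ and $[1,r]$ is at most twice this constant, and it increases to twice the half-chain entropy by the martingale property of relative entropy~\cite{OP}. This gives (R2). Finally, Theorem~4.1 of Ref.~\cite{NS} gives exponential clustering with a prefactor that depends on the supports only through the size of their boundaries. This gives (R3).

\subsection{Schmidt space and gauge structure}

Let $\K(\tau)$ be the closed span of the $L_\alpha$, and let $\Lambda=\mathrm{diag}(\lambda_\alpha)$. For Hermitian $b\in\fA_L$ and $a\in\fA_R$, define Hermitian operators on $\K(\tau)$ by
\begin{align}
[B_b]_{\alpha\beta}=\lambda_\alpha\lambda_\beta\langle L_\alpha|b|L_\beta\rangle,\qquad
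[B_a]_{\alpha\beta}=\lambda_\alpha\lambda_\beta\langle R_\beta|a|R_\alpha\rangle .
\label{eq:B}
\end{align}
The opposite index order makes both independent of the Schmidt basis. From now on $B_a$ refers to either half. The Hilbert--Schmidt norms satisfy $\|B_a\|_2\le\|a\|$. The $B_a$ act irreducibly on $\K(\tau)$, since $\fA_L$ is weakly dense in the bounded operators on $\cH_L$. They take the place of an injective MPS tensor.

A \emph{gauge} is a choice of isometries $\K(\tau')\to\ell^2(\mathbb N)$ for all $\tau'$, with operators extended by zero. It is \emph{centered at $\tau$} if
\begin{align}
\|\Lambda(\tau')-\Lambda(\tau)\|_2\to0,\qquad \|B_a(\tau')-B_a(\tau)\|_2\to0\qquad(\tau'\to\tau)
\label{eq:centered}
\end{align}
for every $a$. Appendix~\ref{app} proves that a regular family has a gauge centered at any given point.

\subsection{Overlap matrix}

For each $r\ge1$, choose Hilbert--Schmidt orthonormal bases of the Hermitian operators on $[1-r,0]$ and on $[1,r]$, and multiply both by a common positive weight. Call the resulting operators $a_1,a_2,\dots$, and choose the weights so that $\sum_j\|a_j\|^2<\infty$. For an edge $\Delta^1=(\tau_0,\tau_1)$, define
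\begin{align}
T(\Delta^1)(X)=\sum_jB_{a_j}(\tau_0)\,X\,B_{a_j}(\tau_1)
\label{eq:T}
\end{align}
on Hilbert--Schmidt operators $X:\K(\tau_1)\to\K(\tau_0)$. This map is compact and self-adjoint, and it does not depend on the bases.

First let $\tau_0=\tau_1=\tau$. The largest eigenvalue is positive, because $\Tr[\Lambda T(\Lambda)]>0$. A Perron--Frobenius argument~\cite{Gross} shows that it is simple. Its eigenspace is spanned by Hermitian operators. If $X=X_+-X_-$ is one of them, split into positive and negative parts, then
\begin{align}
\Tr[\,|X|\,T(|X|)]-\Tr[X\,T(X)]=4\,\Tr[X_+T(X_-)]\ge0 .
\end{align}
Hence $|X|$ and $X_\pm$ also lie in the eigenspace. The kernel of a positive eigenvector is invariant under all $B_{a_j}$, so it is zero by irreducibility. Every Hermitian eigenvector in this space is therefore definite, and no two are orthogonal. We denote the normalized positive definite eigenvector by $X_\tau$.

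In a gauge centered at $\tau$, the map $T(\tau_0,\tau_1)$ converges in norm to $T(\tau,\tau)$ as $\tau_0,\tau_1\to\tau$. Its largest eigenvalue thus stays simple. We define the \emph{overlap matrix} $X(\Delta^1)$ as the corresponding normalized eigenvector, with $X(\tau_1,\tau_0)=X(\tau_0,\tau_1)^\dagger$. Up to its arbitrary phase,
\begin{align}
X(\tau_0,\tau_1)\to X_\tau\qquad(\tau_0,\tau_1\to\tau).
\label{eq:Xlim}
\end{align}

\subsection{Higher Berry connection and DDKS number}
\label{sec:conn}

For a small triangle, set
\begin{align}
\A^{(0,2)}(\tau_0,\tau_1,\tau_2)=\arg\Tr[X(\tau_0,\tau_1)X(\tau_1,\tau_2)X(\tau_2,\tau_0)]\in\R/2\pi\Z .
\label{eq:A02}
\end{align}
Its coboundary $d\A^{(0,2)}$ is independent of the gauge and of the phases of $X$. With the phases of \eqref{eq:Xlim}, the trace tends to $\Tr X_\tau^3>0$. By compactness of $\M$, $\A^{(0,2)}$ is defined, and $d\A^{(0,2)}$ is uniformly close to zero, on all sufficiently small simplices. Let $\F$ be the small real lift of $d\A^{(0,2)}$. Then $d\F=0$, since $d\F$ is small and lies in $2\pi\Z$. For a three-cycle $Z$, we define
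\begin{align}
\nu(Z)=\frac1{2\pi}\F(Z)\in\Z .
\end{align}
All chains here consist of small singular simplices, which compute the homology of $\M$. Thus $\nu$ depends only on the homology class of $Z$, and any fine triangulation computes it. It is natural under pullback and invariant under regular homotopies.

Other overlaps give the same number. Let $Y(\tau_0,\tau_1)=Y(\tau_1,\tau_0)^\dagger$ be Hilbert--Schmidt operators $\K(\tau_1)\to\K(\tau_0)$. We call $Y$ \emph{admissible} if, for each $\tau$, it converges up to phases to a nonzero positive operator $Y_\tau$ in some gauge centered at $\tau$. Since $\Tr X_\tau Y_\tau>0$, we can fix its phases on short edges by $\Tr X^\dagger Y>0$. The connections \eqref{eq:A02} of $X$ and $Y$ then differ by a uniformly small real cochain. Their fluxes differ by its coboundary, so they give the same $\nu$. This has three consequences.
\begin{itemize}
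\item $\nu$ is independent of the weights in \eqref{eq:T}.
\item $\nu$ is additive under stacking, because $X\otimes X'$ is admissible.
\item $\nu$ agrees with the DDKS number of Refs.~\cite{SHO,Shiozaki}. Consider right-canonical MPS tensors that are locally continuous in $\tau$ and have a simple dominant transfer eigenvalue. The bond space provides a centered gauge, in which the dominant eigenvector $X^{\rm MPS}$ of the mixed transfer matrix tends to the identity. Hence $Y=\Lambda(\tau_0)^{1/3}X^{\rm MPS}\Lambda(\tau_1)^{1/3}$ is admissible, and its connection is the one defined in those references.\footnote{The Schmidt rank may jump. The projector $P$ onto the support of $\Lambda$ satisfies $PA^i=PA^iP$, so truncating the tensors only compresses $X^{\rm MPS}$ and leaves $Y$ unchanged.}
\end{itemize}

\subsection{$G$-equivariance with spatial inversion}

Let $G$ act on observables by $a\mapsto g\cdot a$, a product of on-site transformations which is linear for $\phi_g=1$ and antilinear for $\phi_g=-1$. It is combined with the inversion $x\mapsto1-x$ when $\kappa_g=-1$.\footnote{Site-centered inversion reduces to this case. Replace the central site by two sites through the equivariant isometry $|i\rangle\mapsto(|i,\emptyset\rangle+|\emptyset,i\rangle)/\sqrt2$, where $|\emptyset\rangle$ is an added invariant state. This does not change $\nu$, since the isometry can be deformed to $|i\rangle\mapsto|i,\emptyset\rangle$.} Here $\phi,\kappa:G\to\{\pm1\}$ are homomorphisms. We assume $\psi_{g\tau}(g\cdot a)=\psi_\tau(a)$ for Hermitian $a$, take the metric on $\M$ to be invariant, and set
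\begin{align}
s_g=\phi_g\kappa_g .
\end{align}

By uniqueness of the GNS representation and irreducibility, $g$ is implemented by unitary or antiunitary maps $U^L,U^R$ of the half-chain spaces, whose product sends $\Omega(\tau)$ to $\Omega(g\tau)$. We obtain a Schmidt decomposition at $g\tau$ with left vectors $L'_\alpha=U^LL_\alpha$ if $\kappa_g=1$, and $L'_\alpha=U^RR_\alpha$ if $\kappa_g=-1$. By \eqref{eq:B}, the matrix of $B_{g\cdot a}(g\tau)$ is that of $B_a(\tau)$, conjugated once if $\phi_g=-1$ and once more if $\kappa_g=-1$. Define $V_g(\tau):L_\alpha\mapsto L'_\alpha$, linear for $s_g=1$ and antilinear for $s_g=-1$. Then
\begin{align}
V_g(\tau)B_a(\tau)V_g(\tau)^{-1}=B_{g\cdot a}(g\tau).
\label{eq:VB}
\end{align}
Inversion thus acts antiunitarily on the Schmidt space, as it does for a single symmetric state~\cite{PTBO,Ogata}.

By irreducibility, \eqref{eq:VB} fixes $V_g(\tau)$ up to a phase. Moreover, $g$ transforms the $a_j$ by a real orthogonal matrix, so $X\mapsto V_g(\tau_0)XV_g(\tau_1)^{-1}$ intertwines $T(\Delta^1)$ and $T(g\Delta^1)$. The mismatch between left and right eigenvectors that obstructed inversion in Ref.~\cite{Shiozaki} is absent, because $T$ is self-adjoint. We can therefore define phases by
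\begin{align}
V_g(h\tau)V_h(\tau)&=e^{i\A^{(2,0)}_{g,h}(\tau)}\,V_{gh}(\tau),\label{eq:A20}\\
V_g(\tau_0)X(\Delta^1)V_g(\tau_1)^{-1}&=e^{i\A^{(1,1)}_g(\Delta^1)}\,X(g\Delta^1).\label{eq:A11}
\end{align}
Let $\delta$ be the group differential twisted by $s$. Inserting \eqref{eq:A11} into \eqref{eq:A02}, applying \eqref{eq:A11} twice, and using associativity in \eqref{eq:A20} give, respectively,
\begin{align}
(\delta\A^{(0,2)})_g(\Delta^2)&:=s_g\A^{(0,2)}(\Delta^2)-\A^{(0,2)}(g\Delta^2)=\A^{(1,1)}_g(\partial\Delta^2),\label{eq:d1}\\
(\delta\A^{(1,1)})_{g,h}(\Delta^1)&:=s_g\A^{(1,1)}_h(\Delta^1)-\A^{(1,1)}_{gh}(\Delta^1)+\A^{(1,1)}_g(h\Delta^1)=-\A^{(2,0)}_{g,h}(\partial\Delta^1),\label{eq:d2}\\
(\delta\A^{(2,0)})_{g,h,k}(\tau)&:=s_g\A^{(2,0)}_{h,k}(\tau)-\A^{(2,0)}_{gh,k}(\tau)+\A^{(2,0)}_{g,hk}(\tau)-\A^{(2,0)}_{g,h}(k\tau)=0 .
\end{align}
These are the cocycle conditions of Ref.~\cite{Shiozaki}, with $s$ in place of $\phi$. Since $\F$ is small, \eqref{eq:d1} implies the equality of real numbers
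\begin{align}
\F(g\Delta^3)=s_g\F(\Delta^3).
\label{eq:Fcov}
\end{align}

The double complex with total differential $D=\delta+(-1)^pd$, where $p$ is the group degree, computes equivariant cohomology. For any real lift $\tilde\A$ of the three cochains, $(\F-D\tilde\A)/2\pi$ is an integer cocycle. It defines a class
\begin{align}
c\in H^3_G(\M;\Z_s),\qquad (c,Z)=\nu(Z).
\label{eq:c}
\end{align}

\section{Family topological invariants and fixed-point data}
\label{sec:inv}

\subsection{SPT invariants}

The SPT class $\omega(\tau)\in H^2(G_\tau;U(1)_s)$ is the class of the projective representation $V_g(\tau)$ of the stabilizer. The Bockstein map $\beta:H^2(G_\tau;U(1)_s)\to H^3(G_\tau;\Z_s)$ is an isomorphism, and \eqref{eq:c} gives $c|_\tau=-\beta\omega(\tau)$. We use this relation to define $\omega(\tau)$ for any class $c$. By homotopy invariance, its restriction to a subgroup is constant along paths fixed by that subgroup.

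The torus, Klein bottle and real projective plane invariants~\cite{SR} are
\begin{align}
e^{i\mu^{\rm T}_{g,h}}&=V_gV_hV_g^{-1}V_h^{-1}&&(s_g=s_h=1,\ gh=hg),\\
e^{i\mu^{\rm KB}_{a,g}}&=V_aV_gV_a^{-1}V_g&&(s_a=-1,\ s_g=1,\ aga^{-1}=g^{-1}),\\
e^{i\mu^{\rm RP}_a}&=V_a^2&&(s_a=-1,\ a^2=e).
\end{align}
Each is independent of the phases of the $V_g$ and additive in $\omega$.

\subsection{A dimer model for every SPT class}
\label{sec:model}

The following model extends the spin-$1/2$ model of Ref.~\cite{Wen}. Let $V_g$ be a projective representation of $G$ on a space $W$ with $2\le\dim W<\infty$, antiunitary when $s_g=-1$. Its class $[W]$ can be any element of $H^2(G;U(1)_s)$, as twisted regular representations show. Each site carries two spins, $\overline W\otimes W$. An element $g$ acts by $\overline V_g\otimes V_g$. If $\kappa_g=-1$, this is followed by $x\mapsto1-x$ and the antilinear exchange $\overline w\otimes w'\mapsto\overline{w'}\otimes w$.

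The parameter space $\M_W$ is the suspension of the projective space of $W$. Its points are pairs $(\eta,\Pi)$, with $\eta\in[-1,1]$ and $\Pi$ a rank-one projector, and the ends $\eta=\pm1$ are collapsed to points $P_\pm$. The action is $\Pi\mapsto V_g\Pi V_g^{-1}$. Let $\Theta\propto|\eta|+(1-|\eta|)\Pi$ with $\Tr\,\Theta^2=1$, and form the dimer
\begin{align}
|\Theta\rangle=\sum_\alpha\theta_\alpha\,w_\alpha\otimes\overline{w_\alpha}
\end{align}
from its eigenvalues and eigenvectors. We put these dimers between neighboring sites for $\eta\ge0$, and inside the sites for $\eta\le0$. The Hamiltonian is the sum over dimers of
\begin{align}
(1-|\Theta\rangle\langle\Theta|)\,\big[\,|\eta|+(1-|\eta|)(2-\Pi\otimes1-1\otimes\overline\Pi)\big]\,(1-|\Theta\rangle\langle\Theta|).
\end{align}
At $\eta=0$ it is the same sum of single-spin projectors for both pairings. The family is thus continuous, uniformly gapped and equivariant.

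A two-dimensional subspace of $W$ defines a sphere $S^3\subset\M_W$, which generates $H_3(\M_W)\cong\Z$. For $\eta\ge0$ we have $\K\subset W$ and $\Lambda=\Theta$. For $-1<\eta\le0$, identify the line $\K$ with the range of $\Pi$. An admissible overlap is $Y=\Lambda(\tau_0)\Lambda(\tau_1)$, and it may be replaced by any phase when both ends have $\eta\le0$. The flux through the half $\eta\le0$ is zero. On the other half, the connection $\arg\Tr[\Lambda(\tau_0)^2\Lambda(\tau_1)^2\Lambda(\tau_2)^2]$ is itself small. The flux there is the sum of $\arg\Tr[\Pi_0\Pi_1\Pi_2]$ over the equator $\C P^1$, which is the Berry flux $\pm2\pi$ of a spin $1/2$. Orienting $S^3$ accordingly, we have
\begin{align}
\nu(S^3)=1,\qquad\omega(P_+)=[W],\qquad\omega(P_-)=0 .
\label{eq:model}
\end{align}

In particular, a finite group $H\subset O(3)$ with $s=\det$ has the spin-$1/2$ representation on $W=\C^2$, characterized by
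\begin{align}
V_g\,(\bm v\cdot\bm\sigma)\,V_g^{-1}=(g\bm v)\cdot\bm\sigma,\qquad \bm v\in\R^3 .
\label{eq:spin}
\end{align}
Here $\M_W=\R^3\cup\{\infty\}$, with $P_+$ at the origin. The class $c$ of the model vanishes at $\infty$ and has unit flux, so it is the Thom class up to sign. Since $[\C^2]$ has order at most two, this recovers the standard relation
\begin{align}
\eu=\beta[\C^2].
\label{eq:euler}
\end{align}

\subsection{Three-parameter families: the optimal fixed-point formula}

Let $G$ act smoothly and faithfully on a closed connected oriented three-manifold $\M$. If $s_g$ differs from the orientation sign of $g$ for some $g$, then \eqref{eq:Fcov} gives $\nu(\M)=0$. We therefore assume that they agree, so that Sec.~\ref{sec:warm} applies. As before,
\begin{align}
\ell=\mathrm{lcm}\{|H|:\ H\subset G\text{ fixes a nonzero tangent vector}\},\qquad N=|G|/\ell .
\end{align}

\subsubsection{Special points and their invariants}

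We call $\tau$ \emph{special} if $|G_\tau|$ does not divide $\ell$. The stabilizer of such a point fixes no nonzero tangent vector there, so there are only finitely many special points.

A subgroup of $O(3)$ of odd order is a cyclic group of rotations and fixes an axis. A $2$-subgroup preserves a line, because its real irreducible representations have dimension one or even dimension. It thus has a subgroup of index at most two that fixes a vector. Applying this to the Sylow subgroups of $G_\tau$, we find that $|G_\tau|$ divides $2\ell$. Hence, modulo $2\pi$,
\begin{align}
\frac{2\pi}{N}\,\frac{|G|}{|G_\tau|}=\pi\,\frac{2\ell}{|G_\tau|}=
\begin{cases}\pi&(\tau\text{ special}),\\0&(\text{otherwise}).\end{cases}
\label{eq:arith}
\end{align}

At a special point, a Sylow $2$-subgroup $Q\subset G_\tau$ fixes no nonzero vector. Its rotation subgroup $Q_+=Q\cap SO(3)$ is of one of three types, and we define $\mu(\tau)$ accordingly.
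\begin{itemize}
\item[(T)] $Q_+$ is dihedral of order at least four. Take two half-turns $g,h\in Q_+$ with perpendicular axes, and set $\mu(\tau)=\mu^{\rm T}_{g,h}$.
\item[(KB)] $Q_+$ is cyclic and nontrivial, with half-turn $g$. Since $Q$ fixes no vector, $Q\setminus Q_+$ is nonempty and each of its elements reverses the axis of $g$. Take such an element $a$, and set $\mu(\tau)=\mu^{\rm KB}_{a,g}$.
\item[(RP)] $Q_+$ is trivial. Then $Q=\{e,a\}$ with $a=-1\in O(3)$. Set $\mu(\tau)=\mu^{\rm RP}_a$.
\end{itemize}
The derivation below holds for any such choices.

In the representation \eqref{eq:spin}, a half-turn about $\bm n$ is represented by $\bm n\cdot\bm\sigma$, and $-1$ by $i\sigma_y$ times complex conjugation. In case (T) the two matrices anticommute. In case (KB), $V_aV_gV_a^{-1}=-V_g$ and $V_g^2=1$. In case (RP), $V_a^2=-1$. By \eqref{eq:euler}, $\mu(\tau)=\pi$ on the Euler class in all three cases. Together with \eqref{eq:bubble} and \eqref{eq:arith}, this shows that \eqref{eq:main} holds for every bubble.

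\subsubsection{Mirror classes}

If $m\in G_\tau$ acts on the tangent space as a reflection in a plane, the component of its fixed set through $\tau$ is a closed surface, which we call a \emph{mirror}. For a given class $c$, the sign $V_m^2=\pm1$ is constant along a mirror and is the same on mirrors related by $G$.

Let $O$ be a $G$-orbit of mirrors. Counting modulo two the crossings with $O$ of a path from a point to one of its images defines a class $u\in H^1_G(\M;\Z_2)$. Its restriction to $G_\tau$ is a homomorphism: $u(g)$ is the parity of the number of planes of $O$ through $\tau$ that separate a generic tangent vector $\bm v$ from $g\bm v$. Let $f_O\in H^3_G(\M;\Z_s)$ be the twisted Bockstein of $u\cup u$. Since $2f_O=0$, its DDKS number vanishes. Its SPT class at $\tau$ is given by
\begin{align}
V_gV_h=(-1)^{u(g)u(h)}V_{gh}.
\label{eq:flat}
\end{align}
In particular, its sign is $-1$ on the mirrors in $O$ and $+1$ on all others.

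We now show that $\mu(\tau)=0$ for $f_O$ at every special point. In case (T), this follows from the symmetry of \eqref{eq:flat}. In case (RP), every involution in $G_\tau$ is conjugate to $-1$, so no mirror passes through $\tau$ and $u=0$ on $G_\tau$.

In case (KB), \eqref{eq:flat} gives $e^{i\mu(\tau)}=(-1)^{u(g)}$. Planes that are exchanged by $g$ contribute to $u(g)$ in pairs. A plane preserved by $g$ either is perpendicular to its axis or contains it. The perpendicular plane does not separate $\bm v$ from $g\bm v$. If the plane of a reflection $m$ contained the axis, the $2$-group $\langle g,m\rangle$ would be conjugate into $Q$. Then $Q\setminus Q_+$ would contain an element fixing the axis of the only half-turn in $Q$, which is impossible. Thus $u(g)=0$.

Both sides of \eqref{eq:main} therefore vanish on every $f_O$.

\subsubsection{Derivation of the formula}

It remains to show that bubbles and mirror classes generate $H_G^3(\M;\Z_s)$. Given $c$, subtract classes $f_O$ until all mirror signs are $+1$. By statement (b) of Sec.~\ref{sec:decomp}, it suffices to prove that each $c|_\tau$ is now a multiple of $\eu$. Equivalently, its pullback to $H^3_H(S^2;\Z_s)$ must vanish, where $H=G_\tau$.

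Apply \eqref{eq:cells} to $S^2$. Faces and edges contribute only the vanishing groups listed in (a). The pullback is therefore determined by its restrictions to the stabilizers of the vertices of $S^2$. Such a stabilizer is either a cyclic rotation group, for which $H^3(\Z_n;\Z)=0$, or a reflection group
\begin{align}
\langle\, m_1,m_2\mid m_1^2=m_2^2=(m_1m_2)^n=e\,\rangle,\qquad n\ge1 .
\end{align}
In the second case, $V_{m_1}^2=V_{m_2}^2=1$ by assumption. Multiplying the antiunitary $V_{m_1}$ by a phase $\zeta$ preserves its square and multiplies $(V_{m_1}V_{m_2})^n$ by $\zeta^n$. All the relations can thus be satisfied exactly, and the restriction is trivial.

Both sides of \eqref{eq:main} are additive in $c$, and they agree on generators. We conclude that every regular equivariant family obeys
\begin{align}
\frac{2\pi}{N}\,\nu(\M)=\sum_{\text{special orbits }[\tau]}\mu(\tau)\pmod{2\pi},\qquad\mu(\tau)\in\{0,\pi\}.
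\label{eq:final}
\end{align}

\subsubsection{Optimality of the modulus}

We first realize the flux of each bubble by a Hamiltonian. Fix $\tau$ and put $H=G_\tau$. Collapsing the complement of a small invariant ball around $\tau$ gives an $H$-equivariant map $\M\to\R^3\cup\{\infty\}$ of degree one. Composing it with $\bm v\mapsto-\bm v$ gives degree $-1$. Pull back the spin-$1/2$ model of Sec.~\ref{sec:model} by either map.

Next, stack one copy for each coset $g_iH$. The copy $i$ is evaluated at the point $g_i^{-1}\tau'$, is complex conjugated if $\phi_{g_i}=-1$, and is inverted if $\kappa_{g_i}=-1$. When $gg_i=g_jh$, let $g$ send copy $i$ to copy $j$ by the action of $h$. This is a gapped $G$-equivariant family. All copies carry the same flux, because $s$ is the orientation sign, so
\begin{align}
\nu(\M)=\pm|G|/|G_\tau| .
\label{eq:realize}
\end{align}

At any parameter point, at most one copy is entangled across the cut. If $H$ fixes a vector $\bm n\neq0$, the operators \eqref{eq:spin} preserve each eigenline of $\bm n\cdot\bm\sigma$. A projective representation with an invariant line has trivial class, so this family has $\omega=0$ at \emph{every} point of $\M$.

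By the exponential map, the stabilizer of any nonzero tangent vector occurs as such an $H$. The greatest common divisor of the corresponding numbers \eqref{eq:realize} is $|G|/\ell=N$. Stacking with dimer chains preserves regularity and the gap, and it adds the SPT classes. We can therefore shift $\nu$ of any family by any multiple of $N$ without changing its SPT class at any point. \emph{The DDKS numbers compatible with the SPT classes of a given family form exactly one coset of $N\Z$.}

At a special point, \eqref{eq:realize} is an odd multiple of $N/2$. The set of all attainable DDKS numbers is thus $(N/2)\Z$ if a special point exists, and $N\Z$ otherwise. Divisibility invariants of this kind were studied for general group actions by Gottlieb and Browder~\cite{Gottlieb,Browder}.

\subsubsection{Examples}

The table lists several actions. Points of $S^3$ are written as $(n_0,n_1,n_2,n_3)$.
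\begin{center}
\begin{tabular}{llcccl}
\hline
$\M$ & Action & $|G|$ & $\ell$ & $N$ & Special orbits\\
\hline
$S^3$ & $(n_0,-n_1,-n_2,-n_3)$ & 2 & 1 & 2 & two of type (RP)\\
$S^3$ & even sign changes of $n_1,n_2,n_3$ & 4 & 2 & 2 & two of type (T)\\
$S^3$ & generated by $(n_0,n_2,-n_1,-n_3)$ & 4 & 2 & 2 & two of type (KB)\\
$T^3$ & $\tau\mapsto-\tau$ & 2 & 1 & 2 & eight of type (RP)\\
$S^3$ & even sign changes of $n_0,\dots,n_3$ & 8 & 2 & 4 & four of type (T)\\
$S^3$ & rotations of the 600-cell & 7200 & 30 & 240 & two of type (T)\\
\hline
\end{tabular}
\end{center}
The first two rows are the formulas of Ref.~\cite{Shiozaki}. The first now also covers the Haldane phase protected by spatial inversion. For the second, Ref.~\cite{Shiozaki} gives an expression for $\nu$ modulo $4$ that contains line integrals, and optimality shows that they cannot be replaced by SPT data. In the last row, the rotation axes have orders $2$, $3$ and $5$. The special points are the vertices and the cell centers, with stabilizers of order $60$ and $12$.

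The rule that selects $\mu(\tau)$ matters. Let $\Z_2^4$ act on $S^3$ by all sign changes. There are four special orbits of type (T), and each stabilizer contains $-1\in O(3)$. Take a constant family with cocycle $(-1)^{x(g)x(h)}$, where $x(g)=1$ if $g$ flips $n_0$ and $x(g)=0$ otherwise. It has $\nu=0$, but $\mu^{\rm RP}_{-1}=\pi$ on exactly three of the four orbits. Using the time-reversal invariant at these points would give a false formula.

\subsection{Higher-dimensional families: arbitrary SPT classes}

Now let $\M$ be any compact connected polyhedron with $H_1(\M;\Z)=H_2(\M;\Z)=0$. The action need not be faithful. Let $P_\pm$ be fixed by $G$. We can successively choose chains with
\begin{align}
\partial C=P_+-P_-,\qquad \partial\Sigma_g=gC-C,\qquad \partial E_{g,h}=g\Sigma_h-\Sigma_{gh}+\Sigma_g,
\end{align}
since the last two right-hand sides are cycles. Put $\theta_g=\A^{(1,1)}_g(C)+\A^{(0,2)}(\Sigma_g)$. Equations \eqref{eq:d2} and \eqref{eq:d1} give
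\begin{align}
\A^{(2,0)}_{g,h}(P_+)-\A^{(2,0)}_{g,h}(P_-)
&=-s_g\A^{(1,1)}_h(C)+\A^{(1,1)}_{gh}(C)-\A^{(1,1)}_g(C)-\A^{(1,1)}_g(\partial\Sigma_h)\nonumber\\
&=-s_g\theta_h+\A^{(1,1)}_{gh}(C)-\A^{(1,1)}_g(C)+\A^{(0,2)}(g\Sigma_h)\nonumber\\
&=-(s_g\theta_h-\theta_{gh}+\theta_g)+\F(E_{g,h})\pmod{2\pi}.
\end{align}
The bracket is a group coboundary. The whole difference of the SPT classes is therefore a higher Berry flux:
\begin{align}
\omega(P_+)-\omega(P_-)=\big[\F(E_{g,h})\big]\in H^2(G;U(1)_s).
\label{eq:flux}
\end{align}
The chains $Z_{g,h,k}=gE_{h,k}-E_{gh,k}+E_{g,hk}-E_{g,h}$ are cycles. Applying $\beta$ and using \eqref{eq:Fcov}, we obtain
\begin{align}
\beta\big(\omega(P_+)-\omega(P_-)\big)=\big[\nu(Z_{g,h,k})\big]\in H^3(G;\Z_s).
\label{eq:bock}
\end{align}
If the two phases differ, some DDKS number is nonzero.

The space $\M_W$ satisfies the hypothesis. There $Z_{g,h,k}$ is homologous to $z_{g,h,k}S^3$, with integers $z_{g,h,k}$ that do not depend on the family. Evaluating \eqref{eq:bock} on the model \eqref{eq:model} gives $[z]=\beta[W]$. Every regular equivariant family over $\M_W$ thus obeys
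\begin{align}
\omega(P_+)-\omega(P_-)=\nu(S^3)\,[W].
\label{eq:modn}
\end{align}
This determines $\nu(S^3)$ modulo the order $n$ of $[W]$. The modulus is again optimal. Away from $P_+$, the largest Schmidt value of the model is nondegenerate, so its SPT class vanishes there. A stack of $n$ copies therefore has $\nu=n$ and trivial SPT classes everywhere.

For example, let $G=\Z_n\times\Z_n$ act on $W=\C^n$ by clock and shift matrices, with $V_gV_h=e^{2\pi i/n}V_hV_g$. Then
\begin{align}
\frac{2\pi}{n}\,\nu(S^3)=\mu^{\rm T}_{g,h}(P_+)-\mu^{\rm T}_{g,h}(P_-)\pmod{2\pi}.
\end{align}

\section{Discussion: defects in the parameter space}
\label{sec:defect}

Since $d\F=0$, a family with $\nu(Z)\neq0$ has no regular extension to a compact region in which $Z$ bounds. Such a region must contain a defect, where a unique uniformly gapped ground state is lost. The defect survives all deformations that keep the family gapped on $Z$, including those that break the symmetry. When the sum in \eqref{eq:final} equals $\pi$, the enclosed charge is an odd multiple of $N/2$. For the 600-cell action, two $\Z_2$ invariants can in this way certify a charge of magnitude at least $120$.

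For a general SPT transition, take the cone over $\M_W$ as the parameter space. It contains a $G$-symmetric line from $P_-$ to $P_+$. Suppose that the family is gapped on $\M_W$ and that the phases at $P_\pm$ differ by a nonzero class $[W]$. By \eqref{eq:modn}, $\nu(S^3)=1$ modulo the order of $[W]$, so the cone over $S^3$ contains a source of higher Berry curvature. Sec.~\ref{sec:model} realizes this situation for every nonzero class of every finite group. The homological hypothesis of \eqref{eq:flux} cannot be dropped: a pump loop can join two SPT phases equivariantly~\cite{Shiozaki}, and it contains no nontrivial three-cycle.

Finally, applying \eqref{eq:final} to constant families gives parity constraints on the fixed points of the action itself. Related constraints for orientation-preserving actions on three-manifolds were studied in Ref.~\cite{Frenkel}.

\section{Conclusion}
\label{sec:concl}

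In Sec.~\ref{sec:form}, we built an equivariant discrete higher Berry connection for continuous families of gapped chains. It uses neither translation invariance nor a finite bond dimension, and it allows spatial inversion.

In Sec.~\ref{sec:inv}, we derived the fixed-point formula \eqref{eq:final} for faithful actions of finite groups on closed oriented three-manifolds and proved that its modulus is optimal. Equations \eqref{eq:flux} and \eqref{eq:modn} extend the relation between SPT phases and higher Berry flux to classes of any order.

Two questions remain. We have not determined the optimal modulus for non-faithful actions on three-manifolds. We have also identified our invariant with the established one only for MPS families, and have not compared it directly with the differential forms of Refs.~\cite{KS,AKS} for general smooth families.

\appendix
\section{Continuity of the Schmidt data}
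\label{app}

We prove that a regular family has a gauge centered at any point $\tau$. The main task is to exclude entanglement that escapes to spatial infinity along a sequence $\tau_n\to\tau$.

\subsection{Limits of Schmidt decompositions}

Arrange the Schmidt values in decreasing order and pad them with zeros. Since $\lambda_\alpha^2\le1/\alpha$, condition (R2) gives
\begin{align}
\sum_{\alpha>J}\lambda_\alpha(\tau_n)^2\le\frac{S_0}{\log J}.
\label{eq:tail}
\end{align}
Along a subsequence, $\lambda(\tau_n)$ therefore converges in $\ell^2$ to a unit vector $\lambda$. The observable algebras are separable, so we may also assume that all $\langle L_\alpha|b|L_\beta\rangle$ and $\langle R_\alpha|a|R_\beta\rangle$ with $\lambda_\alpha,\lambda_\beta>0$ converge. The limits are positive semidefinite kernels. The GNS construction realizes them by orthonormal vectors $L'_\alpha$ and $R'_\alpha$ that generate representations $\cH'_L$ and $\cH'_R$. By (R1) and \eqref{eq:tail}, the vector $\Omega'=\sum_\alpha\lambda_\alpha L'_\alpha\otimes R'_\alpha$ represents $\psi_\tau$.

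On $\fA_R$, the state of $R'_\alpha$ is dominated by $\lambda_\alpha^{-2}\psi_\tau$. It thus generates a multiple of the irreducible representation $\cH_R(\tau)$. Hence $\cH'_R=\cH_R(\tau)\otimes\mathcal N_R$ for some multiplicity space $\mathcal N_R$, and likewise on the left. Since $\psi_\tau$ is pure,
\begin{align}
\Omega'=\Omega(\tau)\otimes\Phi,\qquad\Phi\in\mathcal N_L\otimes\mathcal N_R .
\label{eq:Phi}
\end{align}

\subsection{Absence of entanglement at infinity}

Fix $J$ with $\lambda_J>0$ and orthogonal unit vectors $\xi,\zeta\in\C^J$. At $\tau_n$, put
\begin{align}
\xi_n=\sum_\alpha\xi_\alpha R_\alpha,\qquad \zeta_n=\sum_\alpha\zeta_\alpha R_\alpha,\qquad
b=\sum_{\alpha,\beta\le J}\frac{\overline{\xi_\alpha}\,\zeta_\beta}{\lambda_\alpha(\tau_n)\lambda_\beta(\tau_n)}|L_\alpha\rangle\langle L_\beta| .
\end{align}
By the Kaplansky density theorem, (R3) extends to all bounded $b$ on $\cH_L$ and all bounded $a$ on $\cH_R$ that commute with the operators on $[1,r]$. For the above $b$, we have $\psi_{\tau_n}(b)=0$ and $\psi_{\tau_n}(ba)=\langle\xi_n|a|\zeta_n\rangle$. Therefore
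\begin{align}
|\langle\xi_n|a|\zeta_n\rangle|\le\epsilon_r\|a\|/\lambda_J(\tau_n)^2 .
\end{align}
By Uhlmann's theorem~\cite{Uhlmann}, the supremum of the left-hand side over these $a$ with $\|a\|\le1$ is the fidelity $\|\rho_{\xi_n}^{1/2}\rho_{\zeta_n}^{1/2}\|_1$ of the reduced density matrices on $[1,r]$. These finite matrices converge. The same bound, with $\lambda_J$ in the denominator, thus holds in $\cH'_R$ for $\xi'=\sum\xi_\alpha R'_\alpha$ and $\zeta'=\sum\zeta_\alpha R'_\alpha$.

Any bounded operator $y$ on $\mathcal N_R$ commutes with all of $\fA_R$. Letting $r\to\infty$ gives $\langle\xi'|1\otimes y|\zeta'\rangle=0$. As $J$, $\xi$ and $\zeta$ were arbitrary, the compression of $1\otimes y$ to the closed span of the $R'_\alpha$ is a scalar. By \eqref{eq:Phi}, this span is the tensor product of the right supports of $\Omega(\tau)$ and $\Phi$. The right support of $\Phi$ is therefore one-dimensional, and $\Phi$ is a product vector.

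\subsection{Centered gauges}

It follows that the limiting Schmidt values and matrix elements belong to a Schmidt decomposition of $\Omega(\tau)$ itself. By \eqref{eq:tail}, the matrices $\Lambda$ and $B_a$ converge in Hilbert--Schmidt norm along the subsequence.

Now use isometries $\K(\tau')\to\ell^2(\mathbb N)$ whose ranges have infinite codimension. Any two of them at the same point differ by a unitary of $\ell^2(\mathbb N)$. Fix one at $\tau$, and let $\varrho(\tau')$ be the infimum, over the isometries at $\tau'$, of
\begin{align}
\|\Lambda(\tau')-\Lambda(\tau)\|_2^2+\sum_j\|B_{a_j}(\tau')-B_{a_j}(\tau)\|_2^2 .
\end{align}
By dominated convergence, every sequence $\tau_n\to\tau$ has a subsequence on which $\varrho\to0$. Hence $\varrho(\tau')\to0$ as $\tau'\to\tau$. At each $\tau'\ne\tau$, choose an isometry that attains the infimum to within the distance from $\tau'$ to $\tau$. This gives \eqref{eq:centered} for all $a_j$. Their real span is dense in the Hermitian operators of each half-chain, and $\|B_a\|_2\le\|a\|$, so \eqref{eq:centered} holds for every $a$.

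\begin{thebibliography}{99}
\bibitem{PTBO} F. Pollmann, A. M. Turner, E. Berg, and M. Oshikawa, Phys. Rev. B \textbf{81}, 064439 (2010).
\bibitem{CGW} X. Chen, Z.-C. Gu, and X.-G. Wen, Phys. Rev. B \textbf{83}, 035107 (2011).
\bibitem{SPC} N. Schuch, D. P\'erez-Garc\'ia, and I. Cirac, Phys. Rev. B \textbf{84}, 165139 (2011).
\bibitem{Ogata} Y. Ogata, ``Classification of symmetry protected topological phases in quantum spin chains,'' arXiv:2110.04671.
\bibitem{KS} A. Kapustin and L. Spodyneiko, Phys. Rev. B \textbf{101}, 235130 (2020).
\bibitem{Shiozaki} K. Shiozaki, ``Equivariant Parameter Families of Spin Chains: A Discrete MPS Formulation,'' arXiv:2507.19932.
\bibitem{KSop} A. Kapustin and N. Sopenko, J. Math. Phys. \textbf{63}, 091903 (2022).
\bibitem{AKS} A. Artymowicz, A. Kapustin, and N. Sopenko, ``Quantization of the higher Berry curvature and the higher Thouless pump,'' arXiv:2305.06399.
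\bibitem{Kubota} Y. Kubota, ``Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's $\Omega$-spectrum,'' arXiv:2503.12618.
\bibitem{HKT} P.-S. Hsin, A. Kapustin, and R. Thorngren, Phys. Rev. B \textbf{102}, 245113 (2020).
\bibitem{Debray} A. Debray, S. K. Devalapurkar, C. Krulewski, Y. L. Liu, N. Pacheco-Tallaj, and R. Thorngren, ``A Long Exact Sequence in Symmetry Breaking,'' arXiv:2309.16749.
\bibitem{McRoberts} A. J. McRoberts, J. Crossley, C. Hooley, and J. H. Winter, ``Counting Edge Modes with the Higher Berry Curvature,'' arXiv:2607.21705.
\bibitem{Goller} L. Goller, A. H. Singh, D. D. Spiegel, and M. Venuti, ``Parametric and Universal Thouless Invariants in Matrix Product States,'' arXiv:2611.21744.
\bibitem{SHO} K. Shiozaki, N. Heinsdorf, and S. Ohyama, Phys. Rev. B \textbf{112}, 035154 (2025).
\bibitem{SWV} O. E. Sommer, X. Wen, and A. Vishwanath, Phys. Rev. Lett. \textbf{134}, 146601 (2025).
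\bibitem{OR} S. Ohyama and S. Ryu, Phys. Rev. B \textbf{109}, 115152 (2024).
\bibitem{Qi} M. Qi \emph{et al.}, SciPost Phys. \textbf{18}, 168 (2025).
\bibitem{Illman} S. Illman, Math. Ann. \textbf{233}, 199 (1978).
\bibitem{FGB} C. Fang, M. J. Gilbert, and B. A. Bernevig, Phys. Rev. B \textbf{86}, 115112 (2012).
\bibitem{Hastings} M. B. Hastings, J. Stat. Mech. P08024 (2007).
\bibitem{Matsui} T. Matsui, Rev. Math. Phys. \textbf{25}, 1350017 (2013).
\bibitem{Ukai} A. Ukai, ``On Hastings factorization for quantum many-body systems in the infinite volume setting,'' arXiv:2407.12324.
\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use} (Springer, 1993).
\bibitem{NS} B. Nachtergaele and R. Sims, ``Locality Estimates for Quantum Spin Systems,'' arXiv:0712.3318.
\bibitem{Gross} L. Gross, J. Funct. Anal. \textbf{10}, 52 (1972).
\bibitem{SR} K. Shiozaki and S. Ryu, J. High Energy Phys. \textbf{04}, 100 (2017).
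\bibitem{Wen} X. Wen \emph{et al.}, Phys. Rev. B \textbf{108}, 125147 (2023).
\bibitem{Gottlieb} D. H. Gottlieb, Trans. Amer. Math. Soc. \textbf{293}, 381 (1986).
\bibitem{Browder} W. Browder, Topology \textbf{27}, 459 (1988).
\bibitem{Frenkel} P. E. Frenkel, Algebr. Geom. Topol. \textbf{3}, 709 (2003).
\bibitem{Uhlmann} A. Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).
\end{thebibliography}

\end{document}
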